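\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dimh}{dim_{_{\rm H}}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fG}{\mathfrak G}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{corollary}[stat]{Corollary}
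\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[stat]{Remark}
\numberwithin{equation}{section}
\title[A capacity test for slow growth]{A capacity test for the points of
slow growth of parabolic SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ solve $\partial_tu=\partial_x^2u+\sigma(u)\dot W$ on $\R_+\times\R$
with $u(0)\equiv1$, where $\dot W$ is space-time white noise.
Khoshnevisan and Lee found random points $x$ at which
$|u(t,x)-1|=O(t^{1/4})$ as $t\to0^+$. We determine exactly which Borel sets
contain such points, with a prescribed constant or a prescribed monotone
correction to it. The criterion is the positivity of an explicit capacity.
It proves their conjecture that Hausdorff dimension governs hitting, and it
disproves their conjecture that there are no slow points at the critical
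constant. We also find the exact second-order term in the slowest rate of
growth, and the exact asymptotics of the boundary-crossing probability.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the small-time behavior of the continuous random-field
solution \cite{Walsh,CBMS} of the stochastic heat equation
\begin{equation}\label{u}
	\partial_tu(t,x)=\partial_x^2u(t,x)+\sigma(u(t,x))\dot W(t,x)
	\quad(t>0,\ x\in\R),\qquad u(0)\equiv1.
\end{equation}
Here $\dot W$ is a space-time white noise on a complete probability space,
and $\sigma$ is a Lipschitz function with $\sigma(1)\ne0$.

At any fixed $x$, the ratio $|u(t,x)-1|/t^{1/4}$ is a.s.\ unbounded as
$t\to0^+$. Khoshnevisan and Lee \cite{KL2} discovered that it remains bounded
at some exceptional points, and studied the sets
\[
	\fS(\theta)=\left\{x\in\R:\ \limsup_{t\to0^+}
	\frac{|u(t,x)-1|}{t^{1/4}}\le|\sigma(1)|\theta\right\}\qquad(\theta>0).
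\]
Their results are stated in terms of a strictly decreasing convex bijection
$\lambda$ of $(0,\infty)$ that does not depend on $\sigma$; see
\eqref{lambda} below. Put $\theta_c=\lambda^{-1}(1/2)$. Theorem 1.1 of
\cite{KL2} makes three assertions.
\begin{enumerate}
\item[(a)] The probability that $|u(t,0)-1|\le|\sigma(1)|\theta t^{1/4}$
	throughout $[a,b]$ is $(a/b)^{\lambda(\theta)+o(1)}$ as $b\to0$ and
	$a/b\to0$, provided that $a$ is at least a fixed power of $b$.
\item[(b)] Almost surely, $\fS(\theta)$ hits a compact set $K$ if
	$\dimh K>2\lambda(\theta)$, and misses it if the upper Minkowski dimension
	of $K$ is less than $2\lambda(\theta)$.
\item[(c)] Almost surely, $\dimh\fS(\theta)=1-2\lambda(\theta)$ for all
	$\theta\ge\theta_c$.
\end{enumerate}
They conjectured that $\fS(\theta_c)$ is empty \cite[Conjecture 1.3]{KL2}, and
that Hausdorff dimension can replace Minkowski dimension in (b)
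\cite[Conjecture 1.5]{KL2}. A gap of the same kind, now with the lower
Minkowski dimension, appears in their later work on fractional Brownian
motion \cite{KL3}.

We will give a necessary and sufficient condition for hitting, which decides
both conjectures. Call a function $\vartheta:(0,1]\to(0,\infty)$ a
\emph{profile} if it is bounded away from $0$ and $\infty$, and define
\[
	\fG(\vartheta)=\left\{x\in\R:\ |u(t,x)-1|\le|\sigma(1)|\vartheta(t)t^{1/4}
	\text{ for all sufficiently small $t>0$}\right\}.
\]
For constant profiles we have
$\fG(\theta)\subset\fS(\theta)=\bigcap_{\theta'>\theta}\fG(\theta')$.
When $\vartheta$ is monotone, let
\[
	\Phi_\vartheta(r)=\exp\left(\int_{r^2\wedge1}^1\lambda(\vartheta(t))\,
	\frac{\d t}{t}\right)\qquad(r\ge0).
\]
Thus $\Phi_\theta(r)=r^{-2\lambda(\theta)}$ for $r\le1$. The energy of a
measure $\mu$ for a kernel $\phi$ is
$I_\phi(\mu)=\iint\phi(|x-y|)\,\mu(\d x)\,\mu(\d y)$. The capacity
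$\Capa_\phi(K)$ is the supremum of $1/I_\phi(\mu)$ over the probability
measures $\mu$ carried by $K$. We write $I_\beta$ for the energy when
$\phi(r)=r^{-\beta}$. Our main result follows.

\begin{theorem}\label{th:main}
Let $\theta>0$, and let $K\subset\R$ be a nonrandom Borel set.
\begin{enumerate}
\item There exist $\mathsf A(\theta)\in(0,1]$, independent of $\sigma$, and
	$b_0>0$ such that, uniformly for $0<a<b\le b_0$,
	\begin{multline*}
		\P\left\{|u(t,0)-1|\le|\sigma(1)|\theta t^{1/4}\ \ \forall t\in[a,b]\right\}\\
		=\mathsf A(\theta)\left(\frac ab\right)^{\lambda(\theta)}
		\left[1+O\left(b^{1/12}\right)\right]
		\left[1+O\left((a/b)^{3/4}\right)\right].
	\end{multline*}
\item For every monotone profile $\vartheta$,
	\[
		\P\{\fG(\vartheta)\cap K\ne\varnothing\}=
		\begin{cases}1&\text{if $\Capa_{\Phi_\vartheta}(K)>0$},\\
		0&\text{if $\Capa_{\Phi_\vartheta}(K)=0$}.\end{cases}
	\]
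\item $\P\{\fS(\theta)\cap K\ne\varnothing\}=1$ if $K$ carries a probability
	measure $\mu$ such that $I_\beta(\mu)<\infty$ for every
	$\beta\in(0,2\lambda(\theta))$. Otherwise,
	$\P\{\fS(\theta)\cap K\ne\varnothing\}=0$.
\end{enumerate}
\end{theorem}

Part (1) removes both the $o(1)$ in the exponent and the restriction on $a$
from (a). The first corollary proves Conjecture 1.5 of \cite{KL2}, for all
Borel sets, and extends (c). We set $\dimh\varnothing=0$.

\begin{corollary}\label{cor:dim}
For every nonrandom Borel set $K\subset\R$ and every $\theta>0$,
\[
	\P\{\fS(\theta)\cap K\ne\varnothing\}=
	\begin{cases}1&\text{if $\lambda(\theta)<\frac12\dimh K$},\\
	0&\text{if $\lambda(\theta)>\frac12\dimh K$}.\end{cases}
\]
Moreover, almost surely,
$\dimh(\fS(\theta)\cap K)=\max\{\dimh K-2\lambda(\theta),0\}$ for all $\theta>0$.
\end{corollary}

When $\dimh K=2\lambda(\theta)$, both outcomes in Part (3) occur. A
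self-similar Cantor set of that dimension is hit, whereas a countable union
of Cantor sets of smaller dimensions is missed.

The second corollary describes the critical case. Let $\lambda'_+$ be the
right derivative of $\lambda$, and put $c_*=-1/\lambda'_+(\theta_c)\in(0,\infty)$.

\begin{corollary}\label{cor:crit}
Each of the following holds almost surely.
\begin{enumerate}
\item $\fS(\theta_c)$ is dense in $\R$, but $\fG(\theta_c)=\varnothing$.
\item Given a monotone profile $\vartheta$, the set $\fG(\vartheta)$ is dense
	if $\int_0^1\Phi_\vartheta(r)\,\d r<\infty$, and is empty otherwise.
\item Given $c\ge0$, the set $\fG(\theta_c+c/\log(\e/t))$ is nonempty if and
	only if $c>c_*$. Consequently,
	\[
		\inf_{x\in\R}\,\limsup_{t\to0^+}\ \log(1/t)
		\left(\frac{|u(t,x)-1|}{|\sigma(1)|t^{1/4}}-\theta_c\right)=c_*.
	\]
\end{enumerate}
\end{corollary}

Thus Conjecture 1.3 of \cite{KL2} is false as stated, and becomes true when
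$\fS$ is replaced by $\fG$. This agrees with the Brownian theory. The critical
set that Bass and Burdzy \cite{BB} proved to be empty is the analogue of
$\fG(\theta_c)$, and Davis and Perkins \cite{DP} had found the dichotomy of
Corollary \ref{cor:crit}(1) for one-sided Brownian increments.

Let us describe the proofs and their sources. From \cite{KL1,KL2} we use the
properties of $\lambda$ listed above, and we follow the plan of
\cite{KL2} in comparing $u$ with a Gaussian field. Breiman \cite{Breiman}
reduced the Brownian square-root boundary to an eigenvalue problem for the
Ornstein--Uhlenbeck process. Our Gaussian process is not Markov, but in
logarithmic time it is a sum of independent Ornstein--Uhlenbeck processes,
and the Brascamp--Lieb inequality \cite{BL} gives all of the partial sums a
common spectral gap. This produces $\mathsf A(\theta)$ and $\Phi_\vartheta$.
The use of Royen's inequality \cite{Royen} to bound such probabilities from
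below is standard; see \cite{FFM,KL2}.

Sufficiency in Part (2) is a second-moment argument. Necessity is the harder
direction. It is modeled on Lyons' theorem for percolation on trees
\cite{Lyons}, and needs a lower bound on the probability that two nearby
intervals both contain slow points. These events are neither independent nor
convex. We obtain the bound by gluing two independent copies of the field,
with the help of a separation lemma in the spirit of Lawler \cite{Lawler}.

Throughout, $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means
$f\lesssim g\lesssim f$. The constants $C,c>0$ may change from line to line,
and $\langle y\rangle=1+|y|$.

\section{Linearization}

Let $G_t(x)=(4\pi t)^{-1/2}\exp(-x^2/(4t))$, let $\{\sF_t\}$ be the filtration of
the noise, and define
\[
	H(t,x)=\int_{(0,t)\times\R}G_{t-r}(x-y)\,W(\d r\,\d y),\qquad
	\sE(t,x)=\frac{u(t,x)-1}{\sigma(1)}-H(t,x).
\]
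The field $H$ is continuous, centered and Gaussian. It has the same law as
$r^{-1/2}H(r^2t,z+rx)$ for all $r>0$ and $z\in\R$; we call this property
\emph{scaling}. Also \cite[\S3]{CBMS},
\begin{equation}\label{incr}
	\E|H(t,x)-H(s,y)|^2\lesssim|t-s|^{1/2}+|x-y|\qquad(s,t\ge0,\ x,y\in\R).
\end{equation}

We need to control $\sE$ after conditioning on a very unlikely event. For a
probability measure $\Q$ and a given $k$, let $\|\cdot\|_{k,\Q}$ be the
$L^k(\Q)$-norm, and set
\[
	M_\Q(t)=\sup_{x\in\R}\left(\|u(t,x)-1\|_{k,\Q}+\|H(t,x)\|_{k,\Q}\right).
\]

\begin{lemma}\label{lem:lin}
For each $k>8$ there is $C=C(k,\sigma)$ with the following properties.
Let $s\in[0,1)$ and $\Q=\P(\,\cdot\mid E)$, where $E\in\sF_s$ and $\P(E)>0$.
\begin{enumerate}
\item If $M_\Q(s)\le1$, then $M_\Q(t)\le C(M_\Q(s)+t^{1/4})$ for all $t\in[s,1]$.
\item If $T\in(0,1]$, $4s\le T$ and $M_\Q(s)\le T^{2/5}$, then for every $z\in\R$,
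	\[
		\Big\|\sup\big\{|\sE(t,x)|:\ t\in[T/2,T],\ x\in[z,z+\sqrt T]\big\}
		\Big\|_{k,\Q}\le CT^{2/5}.
	\]
\end{enumerate}
\end{lemma}

\begin{proof}
Under $\Q$, the noise after time $s$ is still a white noise independent of
$\sF_s$. Also $M_\Q$ is bounded on $[0,1]$, since $\Q\le\P/\P(E)$. Write the
mild equations for $u$ and $H$ from time $s$. The Burkholder--Davis--Gundy
(BDG) inequality for stochastic convolutions \cite{CBMS} gives
\[
	M_\Q(t)^2\lesssim M_\Q(s)^2+\int_s^t\frac{1+M_\Q(r)^2}{\sqrt{t-r}}\,\d r.
\]
Gronwall's lemma shows that $M_\Q\lesssim1$ on $[s,1]$. Substitute this in the
integral to obtain (1).

For (2), write
\[
	\sE(t,x)=(G_{t-s}*\sE(s))(x)+\int_{(s,t)\times\R}G_{t-r}(x-y)
	\frac{\sigma(u(r,y))-\sigma(1)}{\sigma(1)}\,W(\d r\,\d y).
\]
We have $t-s\ge T/4$ on the box in question. Hence the first term has norm
$O(T^{2/5})$, and its increments have norm
$O(T^{2/5})(|t-t'|/T+|x-x'|/\sqrt T)$. By (1), the fraction in the second term
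has norm $O(T^{1/4})$ for $r\in[s,T]$. By BDG and \eqref{incr}, that term has
norm $O(T^{1/2})$, and its increments have norm
$O(T^{1/4})(|t-t'|^{1/4}+|x-x'|^{1/2})$. Rescale the box to unit size and apply
Kolmogorov's continuity theorem.
\end{proof}

Take $s=0$, $\Q=\P$, $k=15$ and $T=2^{-n}$. The probability that
$|\sE(t,x)|>t^{1/3}$ somewhere in one box is $O(T)$, and $O(T^{-1/2})$ boxes
cover a bounded range of $x$. By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{lin}
	\text{for every $x\in\R$,}\quad|\sE(t,x)|\le t^{1/3}
	\text{ for all sufficiently small $t$.}
\end{equation}

\section{Boundary-crossing probabilities}

We use four facts about a centered Gaussian element $Z$ of a space of
continuous functions; see \cite{Bogachev,Royen}. Let $A,A'$ be closed symmetric
convex sets.
\begin{enumerate}
\item[(G1)] (Anderson) $\P\{Z+z\in A\}\le\P\{Z\in A\}$ for every $z$, and hence
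	for every random $z$ that is independent of $Z$. In particular,
	centered balls of a separable Banach space that carries $Z$ have positive
	probability.
\item[(G2)] (Royen) $\P\{Z\in A\cap A'\}\ge\P\{Z\in A\}\P\{Z\in A'\}$.
\item[(G3)] (Pr\'ekopa, Borell) The law of $Z$ is log-concave.
\item[(G4)] (Fernique) A measurable seminorm of $Z$ that is a.s.\ finite has
	Gaussian tails.
\end{enumerate}

For a set $I$ of times, define the random closed set
\[
	S_\vartheta I=\left\{x\in\R:\ |H(t,x)|\le\vartheta(t)t^{1/4}\ \ \forall t\in I\right\},
	\quad\text{and let}\quad p_\vartheta(a,b)=\P\{0\in S_\vartheta[a,b]\}.
\]
By (G1), $p_\vartheta(a,b)>0$ for $0<a\le b$. The exponent $\lambda$ is defined by
\begin{equation}\label{lambda}
	p_\theta(a,b)=(a/b)^{\lambda(\theta)+o(1)}\qquad\text{as $a/b\to0$};
\end{equation}
see \cite{KL1} and \cite[Proposition 2.5]{KL2} for its existence and for the
properties that we quoted in the Introduction.

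From now on, profiles may be defined on any interval $(0,T]$, and take their
values in a fixed interval $[\theta_0,\theta_1]\subset(0,\infty)$. They need not
be monotone unless we say so. Scaling preserves this class. \emph{Constants
depend on a profile only through $\theta_0$ and $\theta_1$.}

The first lemma shows that summable changes of the profile are harmless.

\begin{lemma}\label{lem:pert}
There is $C=C(\theta_0)$ such that, for all bounded functions
$\vartheta'\ge\vartheta\ge\theta_0$ on $[a,b]$,
\[
	p_{\vartheta'}(a,b)\le p_\vartheta(a,b)\exp\Big(C\sum_{n:\,I_n\ne\varnothing}
	\sup_{I_n}(\vartheta'-\vartheta)\Big),
	\quad\text{where }I_n=[a,b]\cap[\e^n,\e^{n+1}).
\]
\end{lemma}

\begin{proof}
By (G3), $F(\vartheta)=\log p_\vartheta(a,b)$ is concave in $\vartheta$. Let
$\eta=\theta_0/2$ and $\delta>0$. Concavity, followed by (G2), gives
\[
	F(\vartheta+\delta\1_{I_n})-F(\vartheta)
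	\le\frac\delta\eta\left[F(\vartheta)-F(\vartheta-\eta\1_{I_n})\right]
	\le\frac\delta\eta\log\frac1{p_\eta(1,\e)}.
\]
Apply this to one $I_n$ after another.
\end{proof}

\begin{proposition}\label{pr:BC}
\textup{(1)} For every $\theta>0$ there is $\mathsf A(\theta)\in(0,1]$ such that,
for $0<a\le b$,
\[
	\mathsf A(\theta)\le(b/a)^{\lambda(\theta)}p_\theta(a,b)
	\le\min\left\{1,\ \mathsf A(\theta)+(a/b)^{3/4}\right\}.
\]
\textup{(2)} If $\vartheta$ is a monotone profile, then
$p_\vartheta(r^2,1)\asymp1/\Phi_\vartheta(r)$ for $0<r\le1$.
\end{proposition}

\begin{proof}
\emph{Step 1: Finite-dimensional approximation.}
For $s\le t$ we have
$\Cov[H(t,0),H(s,0)]=(\sqrt{t+s}-\sqrt{t-s})/(2\sqrt\pi)$. Therefore
$X(s)=\e^{-s/4}H(\e^s,0)$ is stationary, and the binomial series shows that
\[
	\Cov[X(0),X(s)]=\sum_{j\ge0}c_j\e^{-a_j|s|},\qquad
	a_j=2j+\tfrac34,\quad c_j=\frac1{\sqrt\pi}\binom{1/2}{2j+1}>0.
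\]
So $X$ has the law of $\sum_j\sqrt{c_j}\,Y_j$, where the $Y_j$ are independent
stationary Ornstein--Uhlenbeck processes with variance one and rates $a_j$.
Let $X_d=\sum_{j<d}\sqrt{c_j}\,Y_j$. The increments of $X_d$ have smaller
variance than those of $X$, so $X_d$ converges weakly to $X$ in $C[0,T]$. By (G1)
and the portmanteau theorem,
\begin{equation}\label{approx}
	\P\{X_d\in A\}\downarrow\P\{X\in A\}
	\quad\text{for closed symmetric convex $A\subset C[0,T]$.}
\end{equation}

\emph{Step 2: Uniform spectral estimates.}
Let $\gamma$ be the standard Gaussian measure on $\R^d$. In this proof,
$(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\gamma)$. The diffusion
$Y=(Y_j)_{j<d}$ is reversible, with Dirichlet form
$\mathscr D(f)=\int\sum_ja_j(\partial_jf)^2\,\d\gamma$. Kill it when it leaves the
slab $O_\theta=\{y:|\sum_j\sqrt{c_j}\,y_j|<\theta\}$. All boundary points are
regular, so the closed slab would give the same probabilities. The killed
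semigroup is $\e^{-s\sL_\theta}$, where $\sL_\theta$ is self-adjoint, with form
domain $H_0^1(O_\theta,\gamma)$ and compact resolvent. Its least eigenvalue
$\lambda_d(\theta)$ is simple, with an eigenfunction $\psi_\theta$ that is
positive on $O_\theta$ and has norm one. We extend functions by zero off
$O_\theta$. By \eqref{lambda} and \eqref{approx}, $\lambda_d(\theta)$ increases
with $d$ and is at most $\lambda(\theta)$.

The functions $\e^{-s\sL_\theta}1$ are even and, by (G3), log-concave. After
normalization they converge to $\psi=\psi_\theta$, which therefore has the same
two properties. The Brascamp--Lieb inequality \cite{BL} states that every
probability measure with a log-concave density with respect to $\gamma$
satisfies the Poincar\'e inequality with constant one. Hence, for
$f\in C_c^\infty(O_\theta)$,
\[
	\mathscr D(f\psi)-\lambda_d(\theta)\|f\psi\|^2
	=\int\sum_ja_j(\partial_jf)^2\,\psi^2\,\d\gamma\ge\tfrac34\Var_{\psi^2\gamma}(f).
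\]
It follows that
\begin{equation}\label{gap}
	\text{the spectrum of $\sL_\theta-\lambda_d(\theta)$ lies in }
	\{0\}\cup[\tfrac34,\infty).
\end{equation}
Given $Y(0)=0$, the law of $Y(1)$ has a $\gamma$-density that is at most
$D=\prod_{j\ge0}(1-\e^{-2a_j})^{-1/2}<\infty$. Since $\psi$ is even and log-concave,
\begin{equation}\label{sup}
	\|\psi\|_\infty=\psi(0)=\e^{\lambda_d(\theta)}(\e^{-\sL_\theta}\psi)(0)
	\le D\e^{\lambda(\theta)}.
\end{equation}

\emph{Step 3: Proof of \textup{(1)}.}
Put $\mathsf A_d=(1,\psi)^2$. Since $1=\|\psi\|^2\le\|\psi\|_\infty(1,\psi)$, we have
$D^{-2}\e^{-2\lambda(\theta)}\le\mathsf A_d\le1$. The spectral theorem and
\eqref{gap} give
\[
	\mathsf A_d\le\e^{\lambda_d(\theta)T}\,\P\Big\{\sup_{[0,T]}|X_d|\le\theta\Big\}
	\le\min\left\{1,\ \mathsf A_d+\e^{-3T/4}\right\}.
\]
Let $d\to\infty$ along a subsequence on which $\mathsf A_d$ converges, and use
\eqref{approx}. A comparison with \eqref{lambda} shows that
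\begin{equation}\label{lambda_d}
	\lambda_d(\theta)\uparrow\lambda(\theta),
\end{equation}
and (1) follows upon taking $T=\log(b/a)$.

\emph{Step 4: Proof of \textup{(2)}.}
By monotonicity in $r$, we may assume that $r^2=\e^{-m}$ for an integer
$m\ge1$. Bound $\vartheta$ from above and below by step functions that are
constant on unit intervals of logarithmic time. Because $\vartheta$ is monotone,
each replacement changes $\log\Phi_\vartheta(r)$ by at most $\lambda(\theta_0)$.
By time reversal, \eqref{approx} and \eqref{lambda_d}, it suffices to prove the
following for $\theta_0\le\tau_1\le\dots\le\tau_m\le\theta_1$, uniformly in $d$:
\begin{equation}\label{steps}
	P_d:=\P\{|X_d|\le\tau_n\text{ on }[n-1,n]\ \ \forall n\le m\}
	\asymp\exp\Big(-\sum_{n\le m}\ell_n\Big),
\end{equation}
where $\ell_n=\lambda_d(\tau_n)$. We have
$P_d=(1,\e^{-\sL_{\tau_m}}\cdots\e^{-\sL_{\tau_1}}1)$, so the upper bound follows by
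taking operator norms.

The $\ell_n$ are nonincreasing and lie in $[0,\lambda(\theta_0)]$. We can thus split
$\{1,\dots,m\}$ into at most $1+8\lambda(\theta_0)/3$ runs, on each of which
$\ell_n$ varies by at most $3/8$. By (G2), it suffices to prove the lower bound
for one run. So assume that $\ell_1-\ell_m\le3/8$.

Let $v(0)=\psi_{\tau_1}$, and let $v(s)=\e^{-(s-n+1)\sL_{\tau_n}}v(n-1)$ for
$s\in[n-1,n]$. The form domains increase with $n$, so
$\rho(s)=\mathscr D(v(s))/\|v(s)\|^2$ is continuous. For $s\in(n-1,n]$, let $\nu_s$
be the spectral measure of $\sL_{\tau_n}-\ell_n$ for the vector $v(s)/\|v(s)\|$.
Its mean is $\epsilon(s)=\rho(s)-\ell_n\ge0$. At noninteger $s$, differentiation
and \eqref{gap} give
\[
	(\log\|v\|)'=-\rho,\qquad
	\rho'=-2\Var(\nu_s)\le-2\epsilon\left(\tfrac34-\epsilon\right).
\]
In particular $\rho$ is nonincreasing, so $\epsilon\le\ell_1-\ell_m\le3/8$ and
$\rho'\le-\frac34\epsilon$. Consequently
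$\int_0^m\epsilon(s)\,\d s\le\frac43(\ell_1-\ell_m)\le\frac12$. Also,
$\nu_m\{0\}\ge1-\frac43\epsilon(m)\ge\frac12$. Therefore
\[
	\|\psi_{\tau_1}\|_\infty\|\psi_{\tau_m}\|_\infty P_d\ge(\psi_{\tau_m},v(m))
	\ge\frac{\|v(m)\|}{\sqrt2}\ge\frac1{\sqrt{2\e}}\exp\Big(-\sum_{n\le m}\ell_n\Big).
\]
Now \eqref{sup} yields \eqref{steps}.
\end{proof}

\section{Proof of Theorem \ref{th:main}, Part (1)}

Write $\lambda=\lambda(\theta)$ and $k=60\lambda+15$. The constants in this section
depend only on $\theta$ and $\sigma$, and $b$ is small. Let $U$ be the event in
Part (1), and let
\[
	A^\pm=\left\{|H(t,0)|\le\theta t^{1/4}\pm t^{1/3}\ \ \forall t\in[a,b]\right\}.
\]
Lemma \ref{lem:pert} shows that $\P(A^\pm)=p_\theta(a,b)[1+O(b^{1/12})]$. Put
$t_j=b^{2^j}$ for $j\ge0$, and define
\begin{align*}
	E_j&=\left\{|H(t,0)|\le\theta t^{1/4}+t^{1/3}\ \ \forall t\in[a,t_j]\right\},
	\qquad\Q_j=\P(\,\cdot\mid E_j),\\
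	B_j&=\left\{|\sE(t,0)|>t^{1/3}\text{ for some }t\in[t_{j+1},t_j]\right\}.
\end{align*}
Here $E_0=A^+$, and $E_j=\Omega$ when $t_j<a$. Let $B$ be the union of the
finitely many $B_j$ with $t_j\ge a$. Off $B$, we have $A^-\subset U\subset A^+$. In
view of Proposition \ref{pr:BC}(1), it remains to show that
\begin{equation}\label{goal1}
	\P\left((U\cup A^-)\cap B\right)\lesssim b\,\P(E_0).
\end{equation}

By (G2) and Proposition \ref{pr:BC}(1),
\begin{equation}\label{Eij}
	\P(E_i)\ge\mathsf A(\theta)\,t_j^\lambda\,\P(E_j)\qquad(i<j).
\end{equation}
We claim that $M_{\Q_j}(t_j)\le t_j^{1/5}$ for all $j$. When $t_j<a$, this follows
from Lemma \ref{lem:lin}(1) with $s=0$. Suppose that it holds for $j+1$. By
\eqref{Eij}, $\Q_j\lesssim t_j^{-2\lambda}\Q_{j+1}$. Hence Lemma \ref{lem:lin}(1),
with $s=t_{j+1}$, gives
\[
	M_{\Q_j}(t_j)\lesssim t_j^{-2\lambda/k}M_{\Q_{j+1}}(t_j)
	\lesssim t_j^{-2\lambda/k}\left(t_j^{2/5}+t_j^{1/4}\right)\lesssim t_j^{1/4-1/30}.
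\]
This is at most $t_j^{1/5}$ if $b_0$ is small, and the claim follows by backward
induction.

We may now apply Lemma \ref{lem:lin}(2) with $s=t_{j+2}$, $\Q=\Q_{j+2}$, and every
$T=2^{-i}t_j\ge t_{j+1}$, because $t_{j+2}^{1/5}\le T^{2/5}$. Markov's inequality and
a sum over $i$ yield $\Q_{j+2}(B_j)\lesssim t_j^{k/15}=t_j^{4\lambda+1}$.

On the event in \eqref{goal1}, let $j$ be the largest index with $t_j\ge a$ for
which $B_j$ occurs. Then $E_{j+1}$ occurs, and hence so does $E_{j+2}$. By
\eqref{Eij}, the left side of \eqref{goal1} is therefore at most
\[
	\sum_{j\ge0}\Q_{j+2}(B_j)\P(E_{j+2})
	\lesssim\sum_{j\ge0}t_j^{4\lambda+1}t_j^{-4\lambda}\,\P(E_0)\lesssim b\,\P(E_0).
\]
This completes the proof.\qed

\section{Localization}

For $s>0$, let $H^{(s)}$ be the part of $H$ that is driven by the noise after
time $s$. It vanishes up to time $s$, is independent of $\sF_s$, and satisfies
$H(t)=G_{t-s}*H(s)+H^{(s)}(t)$ for $t>s$. For a function $h$ on
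$[0,1]\times\R$, set
\[
	\sN(h)=\sup_{t\le1,\,y\in\R}\frac{|h(t,y)|}{\langle y\rangle^{1/8}}
	+\sup\frac{|h(t,y)-h(t',y')|}{\langle y\rangle^{1/8}(|t-t'|+|y-y'|)^{1/5}},
\]
where the second supremum is over distinct points with $t,t'\in[\frac14,1]$ and
$|y-y'|\le1$. Apply Kolmogorov's theorem on unit boxes, using \eqref{incr} and
stationarity in $y$. This shows that $\sN(H)$ and $\sN(H^{(s)})$ are a.s.\ finite.
By (G4), they have Gaussian tails. For $J=[z,z+r]$, define
\[
	\xi_J=\sN\left((t,y)\mapsto r^{-1/2}H(r^2t,z+ry)\right).
\]
This variable is $\sF_{r^2}$-measurable, and is distributed as $\sN(H)$.

\begin{lemma}\label{lem:AR}
The following holds for all sufficiently large integers $N$. If $J'\subset J$ are
intervals with $|J'|=|J|/N$, then $\xi_J\le\frac12\xi_{J'}+\xi^*$, where $\xi^*$ is
independent of $\sF_{|J'|^2}$ and is distributed as $\sN(H^{(N^{-2})})$.
\end{lemma}

\begin{proof}
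By scaling, let $J=[0,1]$ and $|J'|=r=1/N\le1/4$. For $t\le r^2$ we have
$|H(t,y)|\le2r^{3/8}\xi_{J'}\langle y\rangle^{1/8}$. For $t\in[r^2,1]$, the function
$G_{t-r^2}*H(r^2)$ obeys the same bound up to an absolute factor, and so do
its first derivatives when $t\ge\frac14$. Thus
$\sN(H-H^{(r^2)})\le Cr^{3/8}\xi_{J'}$ with an absolute constant $C$. Take
$\xi^*=\sN(H^{(r^2)})$.
\end{proof}

The next lemma decouples the future from the past. For $\delta>0$, let
\[
	F_\delta=\left\{|H(1,y)|\le\delta\langle y\rangle^{1/4}\ \ \forall y\in\R\right\}.
\]

\begin{lemma}\label{lem:time}
There are constants $C$ and $\kappa$ such that, for all $T\ge1$,
\begin{align}
	\P\left(S_\vartheta[1,T]\cap[0,1]\ne\varnothing\mid\sF_1\right)
		&\le C\e^{\kappa\sN(H)}p_\vartheta(1,T),\label{time1}\\
	\P\left(0\in S_\vartheta[1,T]\mid\sF_1\right)&\le Cp_\vartheta(1,T).\label{time2}
\end{align}
For each $L\ge1$ there are $\delta,c>0$ such that, for all $T\ge1$,
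\begin{equation}\label{time3}
	\P\left([-L,L]\subset S_\vartheta[1,T]\mid\sF_1\right)\ge c\,p_\vartheta(1,T)
	\quad\text{on }F_\delta.
\end{equation}
\end{lemma}

\begin{proof}
Write $g(t)=\vartheta(t)t^{1/4}$ and $R=H-H^{(1)}$. By Jensen's inequality,
\begin{equation}\label{R}
	|R(t,x)|\le C_L\,t^{1/8}\sup_y\frac{|H(1,y)|}{\langle y\rangle^{1/4}}
	\qquad(t\ge1,\ |x|\le L).
\end{equation}
By \eqref{incr} and Kolmogorov's theorem, every moment of the supremum of
$|H(t,x)-H(t,0)|$ over $[n,n+1]\times[-L,L]$ is bounded uniformly in $n$. So this
supremum is a.s.\ $o(n^{1/8})$. Consequently,
\[
	V_L=\sup_{t\ge1,\,|x|\le L}t^{-1/8}|H(t,x)-H(t,0)|
\]
is the norm of a centered Gaussian element of $C_0([1,\infty)\times[-L,L])$. It
has Gaussian tails, and $\P\{V_L\le\epsilon\}>0$ for all $\epsilon>0$.

For a field $Z$ and $y\ge0$, let $q(Z,y)$ be the probability that some
$x\in[0,1]$ satisfies $|Z(t,x)|\le g(t)+yt^{1/8}$ for all $t\in[1,T]$. By (G2),
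$\P(A\cap\{V_1>n\})\le\P(A)\P\{V_1>n\}$ for symmetric convex events $A$. Split
according to $V_1\in(n,n+1]$ and use Lemma \ref{lem:pert} to obtain
\[
	q(H,y)\le\sum_{n\ge0}p_{\vartheta+(y+n+1)t^{-1/8}}(1,T)\,\P\{V_1>n\}
	\lesssim\e^{Cy}p_\vartheta(1,T).
\]
Let $m$ be a median of $\sN(H)$. Since $H^{(1)}$ is independent of $\sF_1$,
\eqref{R} gives
\[
	q(H^{(1)},y)\le2q(H,y+C_1m)\lesssim\e^{Cy}p_\vartheta(1,T).
\]
The left side of \eqref{time1} is at most $q(H^{(1)},y)$ evaluated at
$y=C_1\sN(H)$. By (G1), the left side of \eqref{time2} is at most $q(H^{(1)},0)$.
This proves both bounds.

Finally, let $\epsilon=\theta_0/4$ and $\delta=\epsilon/C_L$. On $F_\delta$, the left
side of \eqref{time3} is at least the probability that
$|H^{(1)}(t,x)|\le g(t)-\epsilon t^{1/8}$ on $[1,T]\times[-L,L]$. By (G1), replacing
$H^{(1)}$ by $H$ does not increase this probability. By (G2), the result is at
least $p_{\vartheta-2\epsilon t^{-1/8}}(1,T)\P\{V_L\le\epsilon\}$. Lemma \ref{lem:pert}
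now gives \eqref{time3}.
\end{proof}

Together with scaling, (G2) and \eqref{time2} imply that
\begin{equation}\label{mult}
	p_\vartheta(a,s)p_\vartheta(s,b)\le p_\vartheta(a,b)\le Cp_\vartheta(a,s)p_\vartheta(s,b)
	\qquad(a\le s\le b).
\end{equation}
We turn to spatial decoupling, and begin with an upper bound.

\begin{lemma}\label{lem:two}
$\P\{-\frac12,\frac12\in S_\vartheta[a,1]\}\lesssim p_\vartheta(a,1)^2$ uniformly for
$a\in(0,1]$.
\end{lemma}

\begin{proof}
Write $H=H_-+H_+$, where $H_\pm$ are driven by the noise on the two half-lines
and are thus independent. The processes $H_\pm(\cdot,\mp\frac12)$ vanish at zero and
have derivatives in $L^2[0,1]$, because $G_t(y)$ is smooth for $|y|\ge\frac12$. Hence
\[
	\zeta=\sup_{t\le1}t^{-3/8}\left(|H_+(t,-\tfrac12)|+|H_-(t,\tfrac12)|\right)
\]
is a.s.\ finite. Let $m$ be a median of $\zeta$. By (G2), intersecting a symmetric
convex event with $\{\zeta\le m\}$ costs at most a factor of two. Doing this twice,
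we find that
\begin{align*}
	\P\{-\tfrac12,\tfrac12\in S_\vartheta[a,1]\}
	&\le2\,\P\left\{|H_+(t,\tfrac12)|\le\vartheta(t)t^{1/4}+mt^{3/8}\ \ \forall t\in[a,1]\right\}^2\\
	&\le8\,p_{\vartheta+2mt^{1/8}}(a,1)^2.
\end{align*}
Apply Lemma \ref{lem:pert} to finish.
\end{proof}

The lower bound concerns events that are not convex. Its constant does not
depend on how unlikely they are.

\begin{lemma}[Gluing]\label{lem:glue}
For all $L\ge1$ and $M,\delta>0$ there is $c>0$ with the following property. Let
$K_1\subset[-L,-\frac12]$ and $K_2\subset[\frac12,L]$ be compact, and let
$E_i=\{S_\vartheta(0,1]\cap K_i\ne\varnothing\}$. Then
\[
	\P(E_1\cap E_2\cap F_\delta)\ge c\prod_{i=1,2}\P\left(E_i\cap\{\sN(H)\le M\}\right).
\]
The same inequality holds when $E_1$ is replaced by $\Omega$.
\end{lemma}

\begin{proof}
Let $W^1,W^2$ be independent white noises, with linear solutions $H^1,H^2$, and
put $\Gamma=\{\sN(H^1)\le M,\ \sN(H^2)\le M\}$. Choose smooth functions
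$\chi_1,\chi_2$ on $\R$ such that $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ on
$(-\infty,-\frac18]$, and $\chi_2=1$ on $[\frac18,\infty)$. Then
$\dot W=\chi_1\dot W^1+\chi_2\dot W^2$ is a white noise in the joint filtration.
We realize $H$ as its linear solution.

\emph{Step 1: Gluing.} Let $\square=\partial_t-\partial_x^2$. The identity
$\chi\square h=\square(\chi h)+2\partial_x(\chi'h)-\chi''h$ shows that
$H=\chi_1H^1+\chi_2H^2+D$, where
\[
	D(t,x)=\sum_{i=1,2}\int_0^t\!\!\int_\R\left[2\partial_xG_{t-s}(x-y)\chi_i'(y)
	-G_{t-s}(x-y)\chi_i''(y)\right]H^i(s,y)\,\d y\,\d s.
\]
Only $|y|\le\frac18$ contributes. The kernels $G$ and $\partial_xG$ are integrable
on $(0,1]\times\R$, and are H\"older continuous of order $\frac12$ in $L^1$ under
translations. Hence $\sN(D)\le CM$ on $\Gamma$. In the region $|x|\ge\frac14$, the
field $D$ is smooth, and each of its derivatives is bounded on $\Gamma$ by a
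nonrandom constant.

Take $\varphi_1\in C_c^\infty(\R)$ that vanishes on $[-\frac14,\frac14]$ and equals
one for $\frac12\le|x|\le L$. Let
\[
	Z=H-\varphi_1D=\chi_1H^1+\chi_2H^2+(1-\varphi_1)D.
\]
Then $Z=H^i$ on $[0,1]\times K_i$, and $\sN(Z)\le CM$ on $\Gamma$, with $C=C(L)$.

\emph{Step 2: Flattening.} Let $\eta<\frac14$, and let $\bar Z$ be the space-time
convolution of $Z$ with a smooth probability density that is supported in
$(0,\eta)\times(-\eta,\eta)$. On $[\frac12,1]\times\R$, the field $\bar Z$ is smooth and
adapted, and $|Z-\bar Z|\le CM\eta^{1/5}\langle x\rangle^{1/8}$ on $\Gamma$. Choose a
smooth $\rho:[0,1]\to[0,1]$ with $\rho=0$ on $[0,\frac12]$ and $\rho(1)=1$. For
$\Lambda\ge L$, choose a smooth $\varphi_2:\R\to[0,1]$ of compact support that equals
one on $[-\Lambda,\Lambda]$. Define
\[
	h=\varphi_1D+\rho\varphi_2\bar Z,\qquad
	\tilde H=H-h=(1-\rho\varphi_2)Z+\rho\varphi_2(Z-\bar Z).
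\]
Fix $\eta$ so small that $|Z-\bar Z|\le\theta_0/2$ on $[\frac12,1]\times[-L,L]$ when
$\Gamma$ occurs. By convexity, on $\Gamma$, every $x\in K_i$ that satisfies
$|H^i(t,x)|\le\vartheta(t)t^{1/4}$ for all $t\le1$ also satisfies
$|\tilde H(t,x)|\le\vartheta(t)t^{1/4}$ for all $t\le1$. Moreover, on $\Gamma$,
\[
	|\tilde H(1,y)|\le CM\langle y\rangle^{1/8}\left(\eta^{1/5}+\1_{\{|y|>\Lambda\}}\right)
	\le\delta\langle y\rangle^{1/4},
\]
once $\eta$ is small and $\Lambda$ is large. Let $\Gamma'$ be the event that $\Gamma$
occurs and that $E_i$ occurs for $H^i$, $i=1,2$. We have shown that
$E_1\cap E_2\cap F_\delta$ occurs for $\tilde H$ on $\Gamma'$. By independence,
$\P(\Gamma')$ is the product in the statement of the lemma.

\emph{Step 3: Change of measure.} The field $h$ is smooth and adapted, has a
nonrandom compact support, and vanishes at $t=0$. With $f=\square h$, it follows
that $\tilde H$ is the linear solution driven by $\dot W-f$. On $\Gamma$, the
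function $f$ and its derivatives are bounded by nonrandom constants. The weak
form of the equation for $H$ and It\^o's product rule give
\[
	\int_{(0,1)\times\R}f\,\d W=\int_\R H(1,x)f(1,x)\,\d x
	-\int_0^1\!\!\int_\R H\,(\partial_tf+\partial_x^2f)\,\d x\,\d t.
\]
So there is a nonrandom $C_*$ such that $|\int f\,\d W|+\iint f^2<C_*$ on $\Gamma$.
Set $f$ equal to zero from the time at which $\int_0^t\!\int f^2$ reaches $C_*$, and
redefine $\tilde H$ accordingly. This changes nothing on $\Gamma$, and it ensures
Novikov's condition. By Girsanov's theorem, $\tilde H$ has the law of $H$ under the
measure with density $\exp(\int f\,\d W-\frac12\iint f^2)$. This density is at least
$\e^{-C_*}$ on $\Gamma$, whence $\P(E_1\cap E_2\cap F_\delta)\ge\e^{-C_*}\P(\Gamma')$.
When $E_1=\Omega$, simply ignore $K_1$ in this argument.
\end{proof}

\section{Proof of Theorem \ref{th:main}, Part (2)}

For an arbitrary profile $\vartheta$, let $\phi(r)=1/p_\vartheta(r^2,1)$ for
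$0<r\le1$, and let $\phi(0)=\infty$. We first prove a quantitative result for $H$.

\begin{theorem}\label{th:H}
Uniformly over all compact sets $K\subset[0,1]$,
\[
	\P\{S_\vartheta(0,1]\cap K\ne\varnothing\}\asymp\Capa_\phi(K).
\]
\end{theorem}

We omit the subscript $\vartheta$ from $S$ and $p$ in the proof.

\subsection{Proof of Theorem \ref{th:H}: Lower bound}
Let $x,y\in K$, $r=|x-y|$ and $a\in(0,1)$. If $r^2>a$, then scaling,
\eqref{time2}, Lemma \ref{lem:two} and \eqref{mult} give
\[
	\P\{x,y\in S[a,1]\}\lesssim p(a,r^2)^2p(r^2,1)\le p(a,1)^2\phi(r).
\]
If $r^2\le a$, then the same probability is at most $p(a,1)\le p(a,1)^2\phi(r)$.
So, for a probability measure $\mu$ on $K$, the variable $\mu(S[a,1])/p(a,1)$ has
mean one and second moment $O(I_\phi(\mu))$. By the Cauchy--Schwarz inequality,
$\P\{S[a,1]\cap K\ne\varnothing\}\gtrsim1/I_\phi(\mu)$. The compact sets
$S[a,1]\cap K$ decrease to $S(0,1]\cap K$ as $a\downarrow0$, and the lower bound
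follows.\qed

\subsection{Proof of Theorem \ref{th:H}: Upper bound}
For an integer $N$, put $\pi_n=p(N^{-2n},1)$. By \eqref{mult} and Proposition
\ref{pr:BC}(1), $\pi_{n+1}\le CN^{-2\lambda(\theta_1)}\pi_n$ and
$\pi_{n+1}\ge p_{\theta_0}(N^{-2},1)\pi_n$. Fix $N$ so large that Lemma \ref{lem:AR}
applies and that, for some $C_0\ge6$,
\begin{equation}\label{pi}
	\pi_n/C_0\le\pi_{n+1}\le\pi_n/6\qquad(n\ge0).
\end{equation}
Let $\sI_n$ be the collection of closed $N$-adic subintervals of $[0,1]$ of length
$N^{-n}$. Each has $N$ children in $\sI_{n+1}$. Two children of the same interval
are called \emph{separated} if they are disjoint. For $J\in\sI_n$, define
\begin{gather*}
	A_J=\{S(0,1]\cap K\cap J\ne\varnothing\},\qquad
	A_J^\circ=\{S(0,|J|^2]\cap K\cap J\ne\varnothing\},\\
	m_J=\P(A_J),\qquad s_J=m_J/\pi_n,\qquad
	v_J=\E\big[\e^{\kappa\xi_J};A_J^\circ\big],\\
	q_J(M)=\P\left(A_J^\circ\cap\{\xi_J\le M\}\right),
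\end{gather*}
with $\kappa$ as in Lemma \ref{lem:time}. Scaling and \eqref{time1} give
\begin{equation}\label{sv}
	s_J\lesssim v_J\le\E\,\e^{\kappa\sN(H)}<\infty.
\end{equation}
For every $M$ there is $c(M)>0$ such that, for all separated $J,J'\in\sI_n$ in the
first inequality and all $J$ in the second,
\begin{equation}\label{glued}
	\P(A_J\cap A_{J'})\ge c(M)\pi_nq_J(M)q_{J'}(M),\qquad s_J\ge c(M)q_J(M).
\end{equation}
Indeed, rescale so that $J$ and $J'$ have unit length, and translate so that they
lie in $[-N,-\frac12]$ and $[\frac12,N]$. Translation by at most $N$ changes $\sN$ by
a bounded factor. Now use Lemma \ref{lem:glue} up to time one, and \eqref{time3}
afterwards, both with $L=N$. The second inequality comes from the case
$E_1=\Omega$, in which we may enlarge $M$ so that $\P\{\sN(H)\le M\}\ge\frac12$.

The next lemma shows that \eqref{sv} and \eqref{glued} match.

\begin{lemma}[Separation]\label{lem:sep}
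There is a constant $M$ such that $s_J\asymp v_J\asymp q_J(M)$, uniformly in $K$
and $J$.
\end{lemma}

\begin{proof}
The event $A_J^\circ$ is contained in the union of the $A_{J'}^\circ$ over the
children $J'$ of $J$, and $A_{J'}^\circ\in\sF_{|J'|^2}$. By Lemma \ref{lem:AR},
$\E[\e^{2\kappa\xi_J};A_J^\circ]\le B\sum_{J'}v_{J'}$, where
$B=\E\,\e^{2\kappa\xi^*}<\infty$. Consequently, for every $M$,
\begin{equation}\label{step}
	v_J\le\e^{\kappa M}q_J(M)+B\e^{-\kappa M}\sum_{J'}v_{J'}.
\end{equation}
Also, $s_{J'}\le C_0s_J$ for each child, by \eqref{pi} and because $A_{J'}\subset A_J$.

First choose $M=M_1$ so that $\epsilon=B\e^{-\kappa M_1}$ satisfies
$\epsilon NC_0\le\frac12$, and iterate \eqref{step}. By \eqref{sv}, the remainder
after $i$ iterations is $O((\epsilon N)^i)$, which tends to zero. Thus
\eqref{glued} gives
\[
	v_J\le\frac{\e^{\kappa M_1}}{c(M_1)}\sum_{i\ge0}(\epsilon NC_0)^is_J\lesssim s_J.
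\]
Hence $v_J\asymp s_J$, and therefore $\sum_{J'}v_{J'}\le C_2v_J$ for a constant $C_2$.

Next choose $M$ so that $B\e^{-\kappa M}C_2\le\frac12$. Then \eqref{step} gives
$v_J\le2\e^{\kappa M}q_J(M)$. The reverse bound $q_J(M)\le v_J$ is trivial.
\end{proof}

By Lemma \ref{lem:sep} and \eqref{glued},
\begin{equation}\label{corr}
	\P(A_J\cap A_{J'})\gtrsim m_Jm_{J'}/\pi_n
	\qquad\text{for separated }J,J'\in\sI_n.
\end{equation}
We use this to build a measure of small energy. We may assume that
$m:=m_{[0,1]}>0$. For $I\in\sI_n$, let $\Sigma_I$ be the sum of $m_J$ over the
children $J$ of $I$, and let $\sum_{\rm sep}$ denote summation over the ordered
separated pairs $(J,J')$ of children of $I$. Since $A_I=\bigcup_JA_J$, we have
$m_I\le\Sigma_I-\P(A_J\cap A_{J'})$ for each such pair. There are at most $N^2$
pairs, so \eqref{corr} implies that, when $m_I>0$,
\begin{equation}\label{rec}
	\frac1{m_I}-\frac1{\Sigma_I}\ge\frac{\Sigma_I-m_I}{\Sigma_I^2}
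	\ge\frac c{\pi_n}\sum_{\rm sep}\frac{m_Jm_{J'}}{\Sigma_I^2}.
\end{equation}
Define weights by $w([0,1])=1$ and $w(J)=w(I)m_J/\Sigma_I$ for the children $J$ of
$I$, with the convention $0/0=0$. They determine a random nested sequence of
$N$-adic intervals, all of which meet $K$. Let $\mu$ be the law of its limit point.
This is a probability measure on $K$. Multiply \eqref{rec} by $w(I)^2$ to get
\[
	\frac{w(I)^2}{m_I}\ge\sum_J\frac{w(J)^2}{m_J}+\frac c{\pi_n}\sum_{\rm sep}w(J)w(J').
\]
Put
\[
	\alpha_n=\frac1{\pi_n}\sum_{I\in\sI_n}w(I)^2,\qquad
	\beta_n=\frac1{\pi_n}\sum_{I\in\sI_n}\sum_{\rm sep}w(J)w(J').
\]
Sum the last inequality over the first $n$ generations. It telescopes, and
$m_J\lesssim\pi_n$ for $J\in\sI_n$ by \eqref{sv}. Hence
\[
	\alpha_n+\sum_{j<n}\beta_j\lesssim1/m\qquad\text{uniformly in $n$}.
\]
Each child is separated from all but at most three children, itself included.
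So $w(I)^2\le\sum_{\rm sep}w(J)w(J')+3\sum_Jw(J)^2$, and \eqref{pi} gives
$\alpha_j\le\beta_j+\frac12\alpha_{j+1}$. Summing this, we obtain
\[
	\sum_{j<n}\alpha_j\le2\sum_{j<n}\beta_j+\alpha_n\lesssim1/m.
\]
Finally, each interval in $\sI_n$ is within distance $N^{-n}$ of at most five
intervals in $\sI_n$. Thus $(\mu\times\mu)\{|x-y|\le N^{-n}\}\le5\pi_n\alpha_n$.
In particular, the diagonal has no mass, and
\[
	I_\phi(\mu)\le\sum_{n\ge0}\frac{5\pi_n\alpha_n}{\pi_{n+1}}\lesssim\frac1m.
\]
Therefore $m\lesssim\Capa_\phi(K)$, as required.\qed

\subsection{Completion of the proof}\label{s:complete}
Let $\fG_H(\vartheta)=\bigcup_{\epsilon>0}S_\vartheta(0,\epsilon]$, and first let
$K\subset[0,1]$ be compact. If $\Capa_\phi(K)>0$, then $\fG_H(\vartheta)$ hits $K$ with
positive probability, by Theorem \ref{th:H}. If $\Capa_\phi(K)=0$, then every $m_J$
vanishes. By Lemma \ref{lem:sep}, $\P(A_J^\circ)=0$ for every $J$, and so
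$\fG_H(\vartheta)$ a.s.\ misses $K$.

Let $\vartheta^+=\vartheta+t^{1/12}$ and
$\vartheta^-=\max\{\vartheta-t^{1/12},\theta_0/2\}$. By \eqref{lin},
\[
	\fG_H(\vartheta^-)\subset\fG(\vartheta)\subset\fG_H(\vartheta^+)\qquad\text{a.s.}
\]
Lemma \ref{lem:pert} shows that the kernels of $\vartheta^-$, $\vartheta$ and
$\vartheta^+$ are comparable. For monotone $\vartheta$, they are comparable with
$\Phi_\vartheta$, by Proposition \ref{pr:BC}(2). Hence $\fG(\vartheta)$ hits $K$ with
positive probability if and only if $\Capa_{\Phi_\vartheta}(K)>0$. By stationarity,
this extends to all compact sets of diameter at most one.

Now let $K$ be Borel. The set $\{(\omega,x):x\in\fG(\vartheta)\cap K\}$ is jointly
measurable. By the projection and selection theorems \cite[Chapter III]{DM},
$\{\fG(\vartheta)\cap K\ne\varnothing\}$ is an event, on which we can select a
measurable point of $\fG(\vartheta)\cap K$. If the event has positive probability,
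then the law of that point charges a compact subset of $K$ of diameter at most
one. That subset must have positive capacity. Conversely, if $K$ carries a
probability measure of finite energy, then so does some compact subset of
diameter at most one, and that subset is hit with positive probability.

Lastly, the event $\{\fG(\vartheta)\cap K\ne\varnothing\}$ belongs to the completion
of $\sF_t$ for every $t>0$. So it is independent of the noise after time $t$ for
every $t>0$, and hence of itself. Its probability is therefore zero or one.\qed

\begin{remark}
Monotonicity was used only to compare $\phi$ with $\Phi_\vartheta$. Thus Part (2)
holds for every profile if $\Phi_\vartheta(r)$ is replaced by
$1/p_\vartheta(r^2\wedge1,1)$.
\end{remark}

\section{Proof of Theorem \ref{th:main}, Part (3)}

Suppose first that $\mu$ is as in Part (3); it then has no atoms. Put
$\beta_n=2\lambda(\theta+1/n)<2\lambda(\theta)$. Choose $1=r_1>r_2>\cdots\to0$ such that
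\[
	\iint_{|x-y|\le r_n}|x-y|^{-\beta_n}\,\mu(\d x)\,\mu(\d y)\le2^{-n}\qquad(n\ge2).
\]
Let $\vartheta=\theta+1/n$ on $(r_{n+1}^2,r_n^2]$. This is a monotone profile, and
$\Phi_\vartheta(r)\le r^{-\beta_n}$ for $r\in(r_{n+1},r_n]$. Hence
$I_{\Phi_\vartheta}(\mu)<\infty$. By Part (2), the set
$\fG(\vartheta)\subset\fS(\theta)$ hits $K$ almost surely.

Conversely, suppose that $E=\{\fS(\theta)\cap K\ne\varnothing\}$ has positive
probability. As in \S\ref{s:complete}, select a measurable point
$x^*\in\fS(\theta)\cap K$ on $E$. There are nonrandom times
$1=t_1>t_2>\cdots\to0$ such that
\[
	\P\left(E\cap\left\{\sup_{t\le t_n}\frac{|u(t,x^*)-1|}{|\sigma(1)|t^{1/4}}
	>\theta+\frac1n\right\}\right)\le2^{-n}\qquad(n\ge2).
\]
Let $\vartheta=\theta+1/n$ on $(t_{n+1},t_n]$. By the Borel--Cantelli lemma,
$x^*\in\fG(\vartheta)$ a.s.\ on $E$. So, by Part (2), $K$ carries a probability
measure $\mu$ with $I_{\Phi_\vartheta}(\mu)<\infty$. Since
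$\Phi_\vartheta(r)=r^{-2\lambda(\theta)+o(1)}$ as $r\to0^+$, we conclude that
$I_\beta(\mu)<\infty$ for all $\beta\in(0,2\lambda(\theta))$.\qed

\section{Proofs of Corollaries \ref{cor:dim} and \ref{cor:crit}}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
By Frostman's theorem \cite{Falconer}, a Borel set $K$ carries a probability
measure with $I_\beta(\mu)<\infty$ if $0<\beta<\dimh K$, and carries none if
$\beta>\dimh K$. The first assertion therefore follows from Theorem
\ref{th:main}(3).

For the second we use the codimension method, as does \cite{KL2}. We may assume
that $K\subset[0,1]$. For $\beta\in(0,1)$, let $\Gamma_\beta\subset[0,1]$ be the limit
set of dyadic fractal percolation with retention probability $2^{-\beta}$,
independent of the noise. The following is known for Borel sets $A\subset[0,1]$
\cite{Hawkes,Peres}. The set $\Gamma_\beta$ a.s.\ misses $A$ if $\dimh A<\beta$, it
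hits $A$ with positive probability if $\dimh A>\beta$, and the essential supremum
of $\dimh(\Gamma_\beta\cap A)$ is $\max\{\dimh A-\beta,0\}$.

Let $\Delta=\max\{\dimh K-2\lambda(\theta),0\}$. If $0<\beta<\Delta$, then
$\dimh(\Gamma_\beta\cap K)>2\lambda(\theta)$ with positive probability. For each such
realization, $\fS(\theta)$ a.s.\ hits $\Gamma_\beta\cap K$. By Fubini's theorem, for
almost every realization of the noise, $\Gamma_\beta$ hits $\fS(\theta)\cap K$ with
positive probability. Hence $\dimh(\fS(\theta)\cap K)\ge\beta$ a.s. If
$\Delta<\beta<1$, then $\dimh(\Gamma_\beta\cap K)<2\lambda(\theta)$ a.s. Thus
$\Gamma_\beta\cap K\cap\fS(\theta)=\varnothing$ a.s., and so
$\dimh(\fS(\theta)\cap K)\le\beta$ a.s. This proves the formula for each fixed
$\theta$. Since $\fS(\theta)$ increases with $\theta$ and $\lambda$ is continuous, the
formula extends from rational $\theta$ to all $\theta$ off a single null set.
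\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:crit}]
If $\int_0^1\Phi_\vartheta<\infty$, then Lebesgue measure on any bounded interval has
finite energy. By Theorem \ref{th:main}(2), $\fG(\vartheta)$ a.s.\ hits every
interval with rational endpoints. On the other hand, the Cauchy--Schwarz inequality
shows that every probability measure $\mu$ on a unit interval satisfies
$(\mu\times\mu)\{|x-y|\le r\}\ge r/2$ for $r\le1$. As $\Phi_\vartheta$ is
nonincreasing, $I_{\Phi_\vartheta}(\mu)\ge\frac12\int_0^1\Phi_\vartheta$. So
$\fG(\vartheta)$ is a.s.\ empty when the integral diverges. This proves (2).

Since $\Phi_{\theta_c}(r)=1/r$ for $r\le1$, it follows that
$\fG(\theta_c)=\varnothing$ a.s. But Lebesgue measure on a bounded interval has
$I_\beta<\infty$ for every $\beta\in(0,1)$, and $2\lambda(\theta_c)=1$. Theorem
\ref{th:main}(3) therefore shows that $\fS(\theta_c)$ is a.s.\ dense. This proves (1).

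Finally, let $\vartheta(t)=\theta_c+c/\log(\e/t)$, so that
\[
	\Phi_\vartheta(r)=\exp\int_0^{2\log(1/r)}\lambda\left(\theta_c+\frac c{1+s}\right)\d s
	\qquad(0<r\le1).
\]
By convexity, $\lambda(\theta_c+\epsilon)\ge\frac12-\epsilon/c_*$ for all $\epsilon\ge0$,
and the difference between the two sides is $o(\epsilon)$ as $\epsilon\to0^+$. Hence,
as $r\to0^+$,
\[
	\Phi_\vartheta(r)\gtrsim r^{-1}|\log r|^{-c/c_*}\quad\text{and}\quad
	\Phi_\vartheta(r)=r^{-1}|\log r|^{-c/c_*+o(1)}.
\]
So $\Phi_\vartheta$ is integrable on $(0,1]$ if and only if $c>c_*$, and the first
assertion of (3) follows from (2). Let $c$ approach $c_*$ from both sides along
the rationals to obtain the second.
\end{proof}

\end{document}
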